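\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Riesz potentials and real Schatten exponents]{Isoperimetric inequalities for Riesz potentials in Schatten norms of non-integer order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among sets of a given measure in $\R^d$, the ball is the unique maximiser of the Schatten $p$-norm of the Riesz potential of order $\alpha\le2$, for every real $p>d/\alpha$. This is the whole range in which the norm is finite. For $2<\alpha<d$ we prove the same for every real $p\ge C(d/\alpha)\log d$, with an absolute constant $C$. The second result rests on a stability estimate for the Riesz energy whose constant depends polynomially on the dimension.
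\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $0<\alpha<d$, and let $\varepsilon_\alpha(x)=c_{\alpha,d}|x|^{\alpha-d}$ be the kernel of $(-\Delta)^{-\alpha/2}$ in $\R^d$. For a Borel set $\Omega$ of finite positive measure, the Riesz potential operator is
$$
(\cR_{\alpha,\Omega}f)(x)=\int_\Omega\varepsilon_\alpha(x-y)f(y)\,dy,\qquad f\in L^2(\Omega).
$$
The order $\alpha=2$ gives the Newton potential, and larger even orders give its polyharmonic versions. The Schatten norm $\|\cR_{\alpha,\Omega}\|_p$ is finite exactly when $p>p_0:=d/\alpha$. Let $\Omega^*$ be the centred ball with the measure of $\Omega$. Rozenblum, Ruzhansky and Suragan \cite{RRS} proved that
\begin{equation}\label{main}
\|\cR_{\alpha,\Omega}\|_p\le\|\cR_{\alpha,\Omega^*}\|_p
\end{equation}
for $p=\infty$ and for \emph{integer} $p>p_0$. For an integer exponent the trace is a multiple integral, to which the Brascamp--Lieb--Luttinger inequality \cite{BLL} applies.

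\subsection{} Our subject is \eqref{main} for real $p$. We prove it, with equality only for balls, in the following cases:
\begin{itemize}
\item for $\alpha\le2$ and all real $p>p_0$. This settles the problem for the Newton potential, and for all Riesz potentials in dimensions one and two;
\item for $2<\alpha<d$ and all real $p\ge C_0\,p_0\log d$, where $C_0$ is an absolute constant. If $d-\alpha\le\sqrt d$, it is enough that $p\ge2C_0$.
\end{itemize}
We expect \eqref{main} to hold for all $\alpha$ and all $p>p_0$, but we have not proved this. For $\alpha>2$ the non-integer exponents below our threshold remain open.

\subsection{} Ruzhansky and Suragan \cite{RS} considered non-integer exponents for convolution type operators admitting a ``$\zeta$-kernel''. This hypothesis asks that the resolvents of the inverse operator on $\Omega$ be again convolutions with symmetric decreasing kernels. It is not verified there for Riesz potentials. They conjectured that the hypothesis is unnecessary, and that the inequality persists below the first admissible integer. Our first result confirms both conjectures for Riesz kernels of order $\alpha\le2$. For the analogous problem for Toeplitz operators on the Fock space, see Abreu \cite{Ab}.

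For $\alpha\le2$ we use path integrals, as Luttinger \cite{Lu} did for the Dirichlet Laplacian. The closest precedent is the work of Morpurgo \cite{Mo}, who estimated zeta functions of conformally invariant operators on the sphere by rearranging convex functionals of stable processes. Our proof adapts his method and uses his rearrangement inequality. The link with the spectrum is an occupation time identity of a kind well known for Markov loop measures \cite{LJ}.

For $\alpha>2$ there is no underlying Markov process, and most of the paper concerns this case. We show that the loss in the first eigenvalue exceeds any possible gain in the others. This needs a quantitative Riesz inequality. Such inequalities, with the sharp exponent, are due to Fusco and Pratelli \cite{FP}, Frank and Lieb \cite{FL} (building on Christ \cite{Ch}), Burchard and Chambers \cite{BC}, and Yan and Yao \cite{YY}. To come within a factor $\log d$ of $p_0$ we need a constant that is polynomial in $d$, which these papers do not provide. We obtain it from a second variation identity for flows tangent to concentric spheres.

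\subsection{} Section \ref{S2} collects known facts and states the results. The case $\alpha\le2$ is treated in Section \ref{S3}, the stability estimate in Section \ref{S4}, and the case $\alpha>2$ in Section \ref{S5}.

\section{Main results}\label{S2}

\subsection{The operator $\cR_{\alpha,\Omega}$ and rearrangements}
Sets differing by a null set are identified. We take the following facts from \cite{RRS}. The operator $\cR_{\alpha,\Omega}$ is compact and nonnegative. Its eigenvalues $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\dots$ are $O(j^{-\alpha/d})$. The first is simple, has a positive eigenfunction, and satisfies $\lambda_1(\Omega)\le\lambda_1(\Omega^*)$. For integer $n>p_0$, with $y_{n+1}=y_1$,
\begin{equation}\label{int}
\sum_j\lambda_j(\Omega)^n=\int_{\Omega^n}\prod_{k=1}^n\varepsilon_\alpha(y_{k+1}-y_k)\,dy\le\sum_j\lambda_j(\Omega^*)^n .
\end{equation}
Also $\lambda_j(r\Omega)=r^\alpha\lambda_j(\Omega)$, and $\lambda_j$ increases with the set.

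We use the Riesz inequality $\langle f,k*g\rangle\le\langle f^*,k*g^*\rangle$, where $f,g\ge0$, the star denotes symmetric decreasing rearrangement, and $k=k^*$; see \cite{LL}. We also use the following result, \cite[Theorem 3.13]{Mo}, which is contained in \cite[Theorem 2]{BH}.

\begin{prop}\label{Mor}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$, and let $K_{ij}$ be nonnegative and nonincreasing. Then
$$
\int_{(\R^d)^N}\Phi\Big(\sum_{i=1}^N\chi_\Omega(y_i)\Big)\prod_{i<j}K_{ij}(|y_i-y_j|)\,dy
$$
does not decrease when $\Omega$ is replaced by $\Omega^*$.
\end{prop}

\subsection{Formulation of the results}

\begin{thm}\label{A}
Let $0<\alpha\le2$ and $\alpha<d$. Then \eqref{main} holds for every real $p>p_0$ and every $\Omega$ of finite positive measure, with equality only if $\Omega$ is a ball.
\end{thm}

For $2<\alpha<d$ we put
$$
a=\frac\alpha d,\qquad\beta=d-\alpha,\qquad\kappa=\frac d{\min\{1,\beta\}},\qquad
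L=\max\Big\{1,\frac{\log d}{\log(d/\beta)}\Big\}.
$$
Since $\log(d/\beta)\ge a$ and $d\ge3$, we have $L\le p_0\log d$. If $\beta\le\sqrt d$, then $L\le2$.

\begin{thm}\label{B}
There is an absolute constant $C_0$ with the following property. If $2<\alpha<d$, then \eqref{main} holds for every real $p\ge C_0L$ and every $\Omega$ of finite positive measure, with equality only if $\Omega$ is a ball.
\end{thm}

To state the stability estimate, let $B_r$ be the centred ball of radius $r$, let $B=B_1$ and $dm=dx/|B|$. Set
$$
k(x)=k_0|x|^{-\beta},\quad E(f,g)=\iint k(x-y)f(x)g(y)\,dm(x)\,dm(y),\quad E(f)=E(f,f).
$$
Sets stand for their characteristic functions, and $k_0$ is fixed by $E(B)=1$. Define
$$
D(\Omega)=m(\Omega)^{1+a}-E(\Omega),\quad M(\Omega)=\int_{\Omega\triangle B}w\,dm,\quad w(x)=\min\{1,||x|-1|\}.
$$
The Riesz inequality says that $D\ge0$.

\begin{thm}\label{C}
Let $2<\alpha<d$ and $m(\Omega)=1$. After a translation of $\Omega$ we have $M(\Omega)\le\kappa^CD(\Omega)$, where $C$ is an absolute constant.
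\end{thm}

By \eqref{L1} below, $M$ controls the square of the Fraenkel asymmetry. The constants $C$ and $C_0$ are effective, but we have not computed them.

\section{Proof of Theorem \ref{A}}\label{S3}

Let $q_t$ be the kernel of $\exp(-t(-\Delta)^{\alpha/2})$. As $\alpha\le2$, it is a mixture of Gaussians, hence positive and strictly radially decreasing. Moreover $\int_0^\infty q_t\,dt=\varepsilon_\alpha$. Let $(X^t_s)_{0\le s\le t}$ be the bridge from $0$ to $0$ of the corresponding stable process. Put
$$
T=\int_0^t\chi_\Omega(x+X^t_s)\,ds,\qquad I_t(\Omega,\Phi)=q_t(0)\int_{\R^d}\mathbb E\,\Phi(T)\,dx .
$$
For $0<s_1<\dots<s_N<t$ and $G\ge0$, the Chapman--Kolmogorov equation gives
\begin{equation}\label{fdd}
q_t(0)\int\mathbb E\,G(x+X^t_{s_1},\dots,x+X^t_{s_N})\,dx=\int G(y)\prod_{k=1}^Nq_{\tau_k}(y_{k+1}-y_k)\,dy,
\end{equation}
where $\tau_k=s_{k+1}-s_k$, $s_{N+1}=s_1+t$ and $y_{N+1}=y_1$.

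\begin{lem}\label{loop}
For real $p>p_0$ we have $\Gamma(p)\|\cR_{\alpha,\Omega}\|_p^p=\int_0^\infty I_t(\Omega,s^p)\,\frac{dt}t$.
\end{lem}

\begin{proof}
Define a measure $\nu$ on $(0,\infty)$ by $\int\Phi\,d\nu=\int_0^\infty I_t(\Omega,\Phi)\,dt/t$ for $\Phi\ge0$ with $\Phi(0)=0$. Let $n>p_0$ be an integer. By \eqref{fdd},
\begin{equation}\label{mom}
I_t(\Omega,s^n)=n!\int_{0<s_1<\dots<s_n<t}Q_\tau(\Omega)\,ds,\qquad
Q_\tau(\Omega)=\int_{\Omega^n}\prod_{k=1}^nq_{\tau_k}(y_{k+1}-y_k)\,dy .
\end{equation}
Change variables from $(s_1,\dots,s_n,t)$ to $(s_1,\tau_1,\dots,\tau_n)$, where $0<s_1<\tau_n$. The cyclic symmetry of $Q_\tau$ and \eqref{int} yield
$$
\int s^nd\nu=n!\int\frac{\tau_n\,Q_\tau(\Omega)}{\tau_1+\dots+\tau_n}\,d\tau=(n-1)!\int Q_\tau(\Omega)\,d\tau=(n-1)!\sum_j\lambda_j(\Omega)^n .
$$
Fix an integer $n_0>p_0$. The finite measures $s^{n_0}d\nu$ and $s^{n_0-1}\sum_je^{-s/\lambda_j(\Omega)}ds$ thus have the same moments. The second has an exponential moment, so they coincide. Now integrate $s^{p-n_0}$.
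\end{proof}

\begin{lem}\label{convex}
Let $\Phi\in C^1[0,t]$ be convex with $\Phi(0)=\Phi'(0)=0$. Then $I_t(\Omega,\Phi)\le I_t(\Omega^*,\Phi)<\infty$. For $\Phi(s)=s^n$ with integer $n\ge2$, the inequality is strict unless $\Omega$ is a ball.
\end{lem}

\begin{proof}
Take times $s_1,s_2,\dots$ uniform in $[0,t]$, independent of each other and of the bridge. Let $T_N=\frac tN\sum_{i\le N}\chi_\Omega(x+X^t_{s_i})$. Conditioning on the times, \eqref{fdd} and Proposition \ref{Mor} give the inequality with $T_N$ in place of $T$. By the law of large numbers $T_N\to T$ almost everywhere, and $\int\mathbb ET_N\,dx=\int\mathbb ET\,dx=t|\Omega|$. Hence $T_N\to T$ in $L^1(dx\otimes\mathbb P)$. As $\Phi$ is Lipschitz, we may pass to the limit.

For strictness we use polarisation, as in \cite{BS}. Let $H$ be an open half-space. For $x\in H$ let $x^{+1}=x$, and let $x^{-1}$ be its mirror image in $\partial H$. For $x,x_k\in H$ and signs $\eta,\eta_k$, write
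$$
\chi_\Omega(x^\eta)=c(x)+\eta\,e(x),\qquad q_{\tau_k}(x_{k+1}^{\eta_{k+1}}-x_k^{\eta_k})=A_k+\eta_k\eta_{k+1}A_k' .
$$
Then $c\ge|e|$ and $A_k,A_k'>0$. If $\Omega$ is not a ball, $H$ can be chosen so that $e$ takes both signs on sets of positive measure \cite[Lemma 2.8]{BS}.

Summing over the signs expresses $Q_\tau(\Omega)$ as the integral over $H^n$ of a polynomial in $e(x_1),\dots,e(x_n)$ with nonnegative coefficients. The coefficient of $e(x_1)e(x_2)$ is at least $A_1'A_2\cdots A_n\,c(x_3)\cdots c(x_n)$. Replacing $e$ by $|e|$ therefore gives a set of the same measure with strictly larger $Q_\tau$. By \cite{BLL}, $Q_\tau$ of that set is at most $Q_\tau(\Omega^*)$. It remains to use \eqref{mom}, which holds for every $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take an integer $n\ge p$ and put $\gamma_t=\frac{p(p-1)}{n(n-1)}t^{p-n}>0$. The function $s^p-\gamma_ts^n$ is convex on $[0,t]$. If $\Omega$ is not a ball, Lemma \ref{convex} applied to this function and to $s^n$ gives $I_t(\Omega,s^p)<I_t(\Omega^*,s^p)$ for every $t$. Lemma \ref{loop} completes the proof.
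\end{proof}

\section{Proof of Theorem \ref{C}}\label{S4}

From now on $2<\alpha<d$, and $X\lesssim Y$ means $X\le\kappa^CY$ with an \emph{absolute} constant $C$. Since $\kappa\ge d\ge3$, the numbers $d$, $1/a$, $1/\beta$, $L$ and all absolute constants are $\lesssim1$. Norms, scalar products and convolutions with $k$ refer to $m$.

The mean of $|x-y|^2$ over $B\times B$ is less than $2$, so Jensen's inequality gives $k_0\le2^{\beta/2}$. Comparison with a ball gives the first inequality in
\begin{equation}\label{k0}
k*\chi_G\le\frac{k_0}a\,m(G)^a,\qquad a\le k_0\le2^{\beta/2},
\end{equation}
and $k_0\ge a$ follows on taking $G=B$.

With the unitary Fourier transform, $E(f)=c\int|\xi|^{-\alpha}|\hat f|^2dm$ for some $c>0$. The function $f_0=(1-|x|^2)_+$ has $\|f_0\|_2^2=8/((d+2)(d+4))$ and $\|\nabla f_0\|_2^2/\|f_0\|_2^2=d(d+4)/2\le d^4$. By Jensen's inequality and $E(f_0)\le1$,
\begin{equation}\label{jensen}
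\lambda_1(B)\ge d^{-2\alpha},\qquad c\lesssim d^{2\alpha}.
\end{equation}

We first reduce to bounded sets. Cutting along coordinate directions is borrowed from the proof of the quantitative isoperimetric inequality \cite{FMP}.

\begin{lem}\label{cut}
If $m(\Omega)=1$, there is $U\subset\Omega$ with $\operatorname{diam}U\lesssim1$ and $m(\Omega\setminus U)+D(U)\lesssim D(\Omega)$.
\end{lem}

\begin{proof}
Suppose first that $\beta<1$. The Riesz inequality for the kernel $(k-k(2))_+$ gives
$$
D(\Omega)\ge(k(2)-k(3))\,(m\otimes m)\{(x,y)\in\Omega^2:|x-y|\ge3\},
$$
and $k(2)-k(3)\ge a\beta/9$. So for some $x_0$ the set $U=\Omega\cap(x_0+B_3)$ has $m(\Omega\setminus U)\lesssim D(\Omega)$. By \eqref{k0}, $D(U)\le D(\Omega)+2k_0m(\Omega\setminus U)/a\lesssim D(\Omega)$.

Now let $\beta\ge1$. We may assume $D(\Omega)\le a/16$, since otherwise $U=\emptyset$ works. Translate so that each coordinate hyperplane bisects $\Omega$. Let $W\subset\Omega$ with $v=m(W)\ge3/4$, and let $e$ be one of the vectors $\pm e_j$. We claim that for some $0<b\lesssim1$ the set $G=W\cap\{x\cdot e>b\}$ satisfies
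\begin{equation}\label{onecut}
D(W\setminus G)\le D(W)-\tfrac a4m(G).
\end{equation}
The lemma follows by applying this $2d$ times, because the total measure removed never exceeds $4D(\Omega)/a\le1/4$.

Let $G_i=W\cap\{x\cdot e>32i/a\}$ and $\tau_i=m(G_i)\le1/2$. Call $i\ge1$ bad if $E(G_i,G_{i-1}\setminus G_i)>a\tau_i/16$. For a bad $i$, the Cauchy--Schwarz inequality for $E$ and $D\ge0$ give $\tau_{i-1}\ge(1+a^2/256)\tau_i$, while \eqref{k0} gives $\tau_{i-1}^a\ge2^{-d-4}a^2$. Hence the first $i$ which is not bad satisfies $i\lesssim1$.

Take $G=G_i$ and $\tau=\tau_i$ for this $i$. As $k(32/a)\le a/16$, we have $E(G,W\setminus G)\le a\tau/8$. Using $1-y^a\ge a(1-y)$ on $[0,1]$, we get
\begin{align*}
D(W)-D(W\setminus G)&\ge v^{1+a}-(v-\tau)^{1+a}-\tau^{1+a}-a\tau/4\\
&\ge2av^a\tau(1-\tau/v)-a\tau/4\ge a\tau/4 .
\end{align*}
This is \eqref{onecut}.
\end{proof}

Consider the vector fields
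$$
X_j=|x|^2\partial_j-x_j\,x\cdot\nabla=\sum_ix_i(x_i\partial_j-x_j\partial_i),\qquad j=1,\dots,d .
$$
Their flows $\Psi^j_t$ preserve $|x|$. With $\nabla_S$ and $\Delta_S$ the gradient and Laplacian in the angular variable, we have
\begin{equation}\label{X}
\operatorname{div}X_j=-(d-1)x_j,\qquad\sum_jx_jX_j=0,\qquad\sum_jX_j^2=|x|^2\Delta_S .
\end{equation}
Omitting $j$ and writing $J_t$ for the Jacobian of $\Psi_t$, we have
\begin{equation}\label{pull}
E(f\circ\Psi_{-t})=\iint k(\Psi_tx-\Psi_ty)J_t(x)J_t(y)f(x)f(y)\,dm(x)\,dm(y).
\end{equation}
Here $\partial_t^i\Psi_t=(X_j^i\,\mathrm{id})\circ\Psi_t$ and $\partial_t\log J_t=-(d-1)(\Psi_tx)_j$. Therefore, on $B_R$, the first three $t$-derivatives of $\log|\Psi_tx-\Psi_ty|$ and of $\log J_t$ are bounded by a fixed polynomial in $R$ and $d$. If $R\lesssim1$, there is thus $t_0\gtrsim1$ such that for $|t|\le t_0$, $0\le i\le3$ and $x,y\in B_R$,
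\begin{equation}\label{der}
J_t\ge\tfrac12,\qquad|\partial_t^iJ_t|\lesssim1,\qquad
\big|\partial_t^i\big[k(\Psi_tx-\Psi_ty)J_t(x)J_t(y)\big]\big|\lesssim k(x-y).
\end{equation}
For general $R$ the same holds with constants depending on $R$.

The next identity is the main point: on average these flows increase the energy of every non-radial function.

\begin{lem}\label{second}
For real $f\in L^2$ with compact support,
$$
\mathcal E(f):=\sum_{j=1}^d\frac{d^2}{dt^2}E(f\circ\Psi^j_{-t})\Big|_{t=0}
=c\,\alpha(d+\alpha-2)\int|\xi|^{-\alpha-2}|\nabla_S\hat f|^2dm .
$$
\end{lem}

\begin{proof}
Both sides are continuous on $L^2(B_R)$, by \eqref{pull}, \eqref{der} and $|\nabla_S\hat f|\le|\xi||\widehat{xf}|$. So let $f$ be smooth. Then
$$
\tfrac12\mathcal E(f)=\sum_jE(X_jf)+E(f,|x|^2\Delta_Sf).
$$
Put $\xi=r\omega$, $F=\hat f$ and $G=\nabla_SF$. Rotations commute with the Fourier transform, so the transform of the vector $(X_jf)_j$ is $i$ times
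$$
(d-1)\nabla F+r\partial_r\nabla F-\xi\Delta F=G_r+\frac{d-2}rG-\frac{\Delta_SF}r\,\omega .
$$
The transform of $|x|^2\Delta_Sf$ is $-\Delta\Delta_SF$. After integrating by parts on the sphere, the terms $r^{-2}|\Delta_SF|^2$ cancel. With $Z=|G|^2$ we are left with
\begin{align*}
\frac{\mathcal E(f)}{2c}&=\int r^{-\alpha}\Big(\Big|G_r+\frac{d-2}rG\Big|^2+\operatorname{Re}\overline G\cdot\Big(G_{rr}+\frac{d-1}rG_r\Big)\Big)dm\\
&=\int r^{-\alpha}\Big(\frac12Z_{rr}+\frac{3d-5}{2r}Z_r+\frac{(d-2)^2}{r^2}Z\Big)dm .
\end{align*}
Integrate by parts in $r$. There are no boundary terms, since $Z=O(r^2)$ and $Z_r=O(r)$ at the origin, and $\beta>0$. The result is $\int r^{-\alpha-2}Z\,dm$ multiplied by
$$
\tfrac12(\beta-1)(\beta-2)-\tfrac12(3d-5)(\beta-2)+(d-2)^2=\tfrac12\alpha(d+\alpha-2).\qedhere
$$
\end{proof}

\begin{lem}\label{bdd}
Let $m(U)=1$, $\int_Ux\,dm=0$ and $U\subset B_R$ with $1\le R\lesssim1$. Then $M(U)\lesssim D(U)$.
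\end{lem}

\begin{proof}
\emph{Step 1: expansion about the ball}, as in \cite{Ch,FL}. The potential $\varphi=k*\chi_B$ is radial and $C^2$. Differentiating $E(B_r)=r^{d+\alpha}$ gives $\varphi(1)=(1+a)/2$. For a unit vector $e$,
$$
-\varphi'(1)=\beta\int_Bk(e-y)\frac{1-e\cdot y}{|e-y|^2}\,dm(y)\ge\frac\beta2\varphi(1)\ge\frac\beta4 .
$$
The function $-\Delta\varphi$ is a positive multiple of $|x|^{-\beta-2}*\chi_B$, so it is positive and radially nonincreasing. Hence $-r^{d-1}\varphi'$ is nondecreasing and $-\varphi'/r$ is nonincreasing. Thus $-\varphi'(r)\ge\frac\beta4\min\{r,r^{1-d}\}$, and $w\lesssim|\varphi-\varphi(1)|$.

For any set $W$ and $g=\chi_W-\chi_B$, expanding the energy gives
\begin{equation}\label{exp}
D(W)=\psi\Big(\int g\,dm\Big)+2P(g)-E(g),\qquad P(g)=\int|\varphi-\varphi(1)|\,|g|\,dm,
\end{equation}
where $\psi(s)=(1+s)^{1+a}-1-(1+a)s\le s^2$.

From now on $g=\chi_U-\chi_B$ and $P=P(g)$. Since $M(U)\lesssim P$, it suffices to prove $P\lesssim D(U)$. For $0<\eta\le1/d$ we have $\|g\|_1\le3d\eta+M(U)/\eta$. The choice $\eta=\|g\|_1/(6d)$ gives
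\begin{equation}\label{L1}
\|g\|_1^2\le12d\,M(U)\lesssim P .
\end{equation}
Applying \eqref{exp} and $D\ge0$ to $U\cup B$ and $U\cap B$, we also get
\begin{equation}\label{abs}
E(|g|)\le2E(g_+)+2E(g_-)\le4P+2\|g\|_1^2\lesssim P .
\end{equation}

\emph{Step 2: the radial part.} Let $V$ be the average of $\chi_U$ over rotations, and let $g^\circ=\chi_U-V$. Then $E(U)=E(V)+E(g^\circ)$. As $\alpha>2$, the radial function $k*V$ is superharmonic, hence nonincreasing. The function $\chi_B-V$ has integral zero, is nonnegative in $B$, and is nonpositive outside. Therefore
$$
1-E(V)=\int(\chi_B-V)(\varphi+k*V)\,dm\ge\int(\chi_B-V)\varphi\,dm=P,
$$
that is,
\begin{equation}\label{rad}
P\le D(U)+E(g^\circ).
\end{equation}

\emph{Step 3: low frequencies.} Let $\delta_j(t)=D(\Psi^j_tU)\ge0$ and $v_j(t)=m(\Psi^j_tU)$. By \eqref{X} and the centring of $U$, we have $v_j'(0)=0$ and
$$
\sum_jv_j''(0)=\int_U\sum_j\operatorname{div}(X_j\operatorname{div}X_j)\,dm=0 .
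$$
Hence $\sum_j\delta_j''(0)=-\mathcal E(\chi_U)$. Since the flows preserve $|x|$, formula \eqref{exp} becomes
$$
\delta_j(t)=\psi\Big(\int gJ_t\,dm\Big)+2\int|\varphi-\varphi(1)||g|J_t\,dm-E(g\circ\Psi^j_{-t}).
$$
By \eqref{der} and $\psi'(0)=0$, the third derivatives of these terms for $|t|\le t_0$ are in absolute value $\lesssim\|g\|_1^2$, $\lesssim P$ and $\lesssim E(|g|)$ respectively. So $|\delta_j'''|\lesssim P$ by \eqref{L1} and \eqref{abs}. Taylor's formula gives
$$
0\le\sum_j\big(\delta_j(t)+\delta_j(-t)\big)\le2d\,D(U)-t^2\mathcal E(\chi_U)+\kappa^Ct^3P .
$$
By Lemma \ref{second} and the Poincar\'e inequality on the sphere, for $T>0$ and $0<t\le t_0$,
\begin{equation}\label{low}
c\int_{|\xi|\le T}|\xi|^{-\alpha}|\widehat{g^\circ}|^2dm\le T^2\mathcal E(\chi_U)\lesssim T^2\big(t^{-2}D(U)+tP\big).
\end{equation}

\emph{Step 4: high frequencies.} The operator $Y=(T^2-\Delta)^{-1}$ has a symmetric decreasing kernel with one-dimensional marginal $e^{-T|s|}/(2T)$. Each directional derivative of this kernel therefore has $L^1(dx)$ norm $1/T$, and $Y\chi_B$ is Lipschitz with constant $1/T$. The Riesz inequality for $Y$ and $\int g\,dm=0$ give
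$$
\langle g,Yg\rangle\le-2\langle g,Y\chi_B\rangle\le\frac2T\int\big||x|-1\big|\,|g|\,dm\lesssim\frac PT .
$$
Now $g^\circ$ is the non-radial component of $g$. So for $T\ge d^2$, by \eqref{jensen},
\begin{equation}\label{high}
c\int_{|\xi|>T}|\xi|^{-\alpha}|\widehat{g^\circ}|^2dm\le2cT^{2-\alpha}\langle g,Yg\rangle\lesssim\Big(\frac{d^2}T\Big)^{\alpha-2}\frac PT\le\frac PT .
\end{equation}
With $t=T^{-3}$, \eqref{low} and \eqref{high} give $E(g^\circ)\lesssim T^8D(U)+P/T$. Taking for $T$ a large absolute power of $\kappa$, we get $E(g^\circ)\le\kappa^CD(U)+P/2$. Then \eqref{rad} gives $P\lesssim D(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $U$ from Lemma \ref{cut} and let $\tau=m(\Omega\setminus U)\lesssim D(\Omega)$. Since $M\le2$, we may assume $\tau\le1/2$. Translate so that $U$ has centroid $0$, and let $\tilde U=(1-\tau)^{-1/d}U$. Lemma \ref{bdd} gives $M(\tilde U)\lesssim D(\tilde U)\le4D(U)\lesssim D(\Omega)$. For sets with $m(W)=1$ we have $M(W)=\int_W\min\{|x|,2\}\,dm-\int_B|x|\,dm$. Hence $M(\Omega)\le M(\tilde U)+2\tau\lesssim D(\Omega)$.
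\end{proof}

\section{Proof of Theorem \ref{B}}\label{S5}

Put $\theta=\beta/d=1-a$, so that $\theta^L=1/\kappa\le1/d$. Let $n=\lceil4L\rceil+2\le7L$. Bernoulli's inequality gives $L\ge(d-1)/\alpha$, so $n>p_0$. Let $\Lambda=\lambda_1(B)$ and $b_j=\lambda_j(B)/\Lambda$. We begin with the spectrum of the ball.

\begin{lem}\label{ball}
We have $b_2\le\theta$ and $\sum_{j\ge2}b_j^{\,n-2}\le1$.
\end{lem}

\begin{proof}
For $N\ge d$, let $\mu_0(N)\ge\mu_1(N)\ge\dots$ be the eigenvalues of the Riesz potential of order $\alpha$ on radial functions in the unit ball of $\R^N$. Let $Y_\ell$ be a homogeneous harmonic polynomial of degree $\ell$. By Bochner's relation \cite[Chapter IV]{SW}, the Fourier transform acts on functions $Y_\ell(x)f(|x|)$ as the radial transform in dimension $N+2\ell$, up to a unimodular factor. So the eigenvalues on these functions are $\mu_k(N+2\ell)$.

On functions $f(|x|)(x_1/|x|)^\ell$ with $\ell=0,1$, the operator acts in $L^2((0,1),r^{N-1}dr)$. Up to a common constant its kernels are
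$$
K_\ell(r,s)=\int_{-1}^1t^\ell(r^2+s^2-2rst)^{(\alpha-N)/2}(1-t^2)^{(N-3)/2}dt\ge0 .
$$
The ratio $K_1/K_0$ is a weighted mean of $t$. It is largest for $r=s$, because $(A-t)/(1-t)$ is nondecreasing in $t$ when $A\ge1$. For $r=s$ a beta integral gives the value $(N-\alpha)/(N+\alpha-2)$. Hence
\begin{equation}\label{up}
\mu_0(N+2)\le\frac{N-\alpha}N\,\mu_0(N).
\end{equation}

Next let $f$ be radial, supported in the ball, and of integral zero. By Newton's theorem $\partial_1\partial_2\Delta^{-1}f$ is also supported in the ball. Its Fourier transform is $\xi_1\xi_2|\xi|^{-2}\hat f$. So it is $x_1x_2$ times a radial function, and it has the same Rayleigh quotient as $f$. The minimax principle gives
\begin{equation}\label{inter}
\mu_{k+1}(N)\le\mu_k(N+4).
\end{equation}

By \eqref{up} and \eqref{inter}, if $\ell+2k=j$ then
$$
\frac{\mu_k(d+2\ell)}{\mu_0(d)}\le\theta_j:=\prod_{i=0}^{j-1}\frac{\beta+2i}{d+2i}.
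$$
In particular $\Lambda=\mu_0(d)$ and $b_2\le\theta$. With multiplicity, the number of eigenvalues with $\ell+2k=j$ is the dimension $N_j=\prod_{i<j}\frac{d+i}{1+i}$ of the space of homogeneous polynomials of degree $j$. By convexity of $y\mapsto y^L$,
$$
\Big(\frac{\beta+2i}{d+2i}\Big)^{2L}\le\Big(\frac{d\theta^L+2i}{d+2i}\Big)^2\le\Big(\frac{1+2i}{d+2i}\Big)^2\le\frac{1+i}{d+i}.
$$
Therefore $\sum_{j\ge1}N_j\theta_j^{4L}\le\sum_{j\ge1}N_j^{-1}\le\sum_{j\ge1}\binom{j+2}2^{-1}=1$.
\end{proof}

Let $K=\Lambda^{-1}(-\Delta)^{-\alpha/2}$, and denote its kernel with respect to $m$ by the same letter. Let $u_j$ be real orthonormal eigenfunctions in $L^2(B,m)$, extended to $\R^d$ by $u_j=b_j^{-1}K(\chi_Bu_j)$. For a set $W$ of finite measure, the operator $T_W=(\chi_WK^{1/2})^*\chi_WK^{1/2}$ has nonzero eigenvalues $\lambda_j(W)/\Lambda$. The functions $v_j=b_j^{-1/2}K^{1/2}(\chi_Bu_j)$ are orthonormal, and
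\begin{equation}\label{diag}
\langle v_j,T_Wv_j\rangle=b_j\int_Wu_j^2\,dm .
\end{equation}

\begin{lem}\label{FK}
If $m(\Omega)=1$ and $\delta=1-\lambda_1(\Omega)/\Lambda$, then $D(\Omega)\le2\delta/a^3$.
\end{lem}

\begin{proof}
Take $u=\chi_Bu_1\ge0$. It is symmetric decreasing, by the Riesz inequality and simplicity. For $r<1$, \eqref{diag} gives $\int_{B_r}u^2dm\le r^\alpha$. So the mean of $u^2$ over $B\setminus B_r$ is at least $(1-r^\alpha)/(1-r^d)$. Letting $r\to1$, we find $u^2\ge a$ on $B$.

Let $f\ge0$ be the normalised first eigenfunction on $\Omega$, and let $s=\langle f^*,u\rangle$. By Lemma \ref{ball},
$$
1-\delta\le\langle f^*,Kf^*\rangle\le s^2+\theta(1-s^2),
$$
so $s^2\ge1-\delta/a$. There is a function $g\ge0$ on $\Omega$ with $g^*=u$ and $\langle f,g\rangle=s$; see \cite[Chapter 2, Theorem 2.6]{BeS}. Then $\langle g,Kg\rangle\ge(1-\delta)s^2\ge1-2\delta/a$.

Write $g=\sqrt a\,\chi_\Omega+g_1$, where $g_1\ge0$ and $g_1^*=u-\sqrt a\,\chi_B$. Applying the Riesz inequality to the terms containing $g_1$, we obtain
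$$
2\delta/a\ge\langle u,Ku\rangle-\langle g,Kg\rangle\ge a\,\langle\chi_B,K\chi_B\rangle\,D(\Omega).
$$
Finally, $\langle\chi_B,K\chi_B\rangle\ge\langle\chi_B,u\rangle^2\ge a$.
\end{proof}

\begin{lem}\label{lip}
Let $0\le\eta(t)\le t^n$ and $\rho=\sum_j\eta(b_j)u_j^2$. Then $\rho$ is radial, and $|\rho(x)-\rho(1)|\lesssim w(x)$ for $|x|\ge1-1/d$.
\end{lem}

\begin{proof}
The eigenspaces are rotation invariant, so $\rho$ is radial. Let $B'=B_{1+1/d}$, for which $\lambda_1(B')\le3\Lambda$. For $f\in L^2(B')$ and $i=0,1,2$, H\"older's inequality and \eqref{jensen} give
$$
\int|\xi|^{i-\alpha}|\hat f|^2dm\le(3\Lambda)^{1-i/\alpha}\|f\|_2^2\le3d^4\Lambda\|f\|_2^2 .
$$
By Cauchy--Schwarz, $\|\chi_{B'}\partial^\gamma K\chi_B\|\le3d^4$ for $|\gamma|\le2$. Thus $\|\partial^\gamma u_j\|_{L^2(B')}\lesssim1/b_j$. By Lemma \ref{ball}, the series for $\rho$ converges in $W^{2,1}(B')$ and $\|\Delta\rho\|_{L^1(B')}\lesssim\sum_jb_j^{n-2}\le2$. Since $d\,r^{d-1}\rho'(r)=\int_{B_r}\Delta\rho\,dm$, we get $|\rho'(r)|\lesssim1$ for $|r-1|\le1/d$.

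It remains to show $\rho\lesssim1$ for $|x|\ge1$, and for this we may take $\eta(t)=t^n$. Then $\int_B\rho\,dm\le2$, so the derivative bound gives $\rho(1)\lesssim1$. For $|x|>1$,
$$
\rho(x)=\int_{B^{n-1}}K(x-y_1)K(y_1-y_2)\cdots K(y_{n-1}-x)\,dm^{\otimes(n-1)}(y).
$$
This decreases in $|x|$, since all distances from $x$ to points of $B$ increase along the ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $p\ge C_0L$ with $C_0\ge70$, so that $p\ge10n$. By scaling take $m(\Omega)=1$, and put $l_j=\lambda_j(\Omega)/\Lambda$ and $\delta=1-l_1\ge0$. We assume
\begin{equation}\label{ass}
\sum_jl_j^p\ge\sum_jb_j^p
\end{equation}
and show that $\Omega$ is a ball. By Theorem \ref{C} and Lemma \ref{FK}, we may translate so that
\begin{equation}\label{Md}
M(\Omega)\lesssim\delta .
\end{equation}

\emph{Step 1: a spectral gap for $\Omega$.} Let $q=\lfloor p/2\rfloor\ge4n$. By \eqref{int} and Lemma \ref{ball}, $\sum_jl_j^q\le1+\theta^{q-n}$. Then \eqref{ass} gives $1\le l_1^{p-q}(1+\theta^{q-n})$. It follows that
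$$
l_1^q\ge l_1^{p-q}\ge1-\theta^{q-n}\ge\tfrac12,\qquad l_2^q\le2\theta^{q-n}\le\theta^{q/2}.
$$
Put $\vartheta=\sqrt\theta$. Then $l_1^p\ge1/4$, $\vartheta^{p-1}\le\theta^n\le1/81$, and $l_2,b_2\le\vartheta<l_1$.

\emph{Step 2: separating the first eigenvalue.} Let $f(t)=t^p$ on $[0,\vartheta]$, continued by its tangent line for $t>\vartheta$. Put
$$
\epsilon=p^2\vartheta^{p-n},\qquad h(t)=\epsilon t^n-f(t).
$$
The function $h$ is convex on $[0,\infty)$, with $h(0)=h'(0)=0$ and $0\le th'(t)\le\epsilon nt^n$. Write $S(W)=\operatorname{Tr}T_W^n$ and $H(W)=\operatorname{Tr}h(T_W)$. By Step 1,
$$
\sum_jl_j^p=l_1^p-f(l_1)+\epsilon S(\Omega)-H(\Omega),
$$
and likewise for $B$. On $[l_1,1]$ the derivative of $t^p-f(t)$ is $p(t^{p-1}-\vartheta^{p-1})\ge1$. So \eqref{ass} implies
\begin{equation}\label{key}
\delta+\epsilon\big(S(B)-S(\Omega)\big)\le H(B)-H(\Omega).
\end{equation}

\emph{Step 3: the remaining eigenvalues.} Lemma \ref{lip} gives no control deep inside $B$, so we first fill that region. Let $\Omega'=\Omega\cup B_{1-1/d}$ and $\sigma=m(\Omega'\setminus\Omega)\le\min\{1,d\,M(\Omega)\}$. Eigenvalues increase with the set, and $f$ is increasing. Using \eqref{int} for $\Omega'$, we get
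$$
H(\Omega')-H(\Omega)\le\epsilon\big(S(\Omega')-S(\Omega)\big)\le\epsilon\big((1+\sigma)^{an}S(B)-S(\Omega)\big).
$$
Here $S(B)\le2$. Also $an\le7\log d$, so $(1+\sigma)^{an}-1\lesssim\sigma$. Thus
\begin{equation}\label{fill}
H(\Omega')-H(\Omega)\le\epsilon\big(S(B)-S(\Omega)\big)+\kappa^C\epsilon M(\Omega).
\end{equation}

Let $\rho=\sum_jb_jh'(b_j)u_j^2$. Jensen's inequality, \eqref{diag} and the convexity of $h$ give
$$
H(\Omega')\ge\sum_jh\Big(b_j\int_{\Omega'}u_j^2\,dm\Big)\ge H(B)+\int\rho\,(\chi_{\Omega'}-\chi_B)\,dm .
$$
We have $m(\Omega')\ge1$, and $\Omega'\triangle B$ is contained in $(\Omega\triangle B)\setminus B_{1-1/d}$. Lemma \ref{lip}, applied to $\rho/(\epsilon n)$, therefore gives
\begin{equation}\label{tan}
H(B)-H(\Omega')\le\int_{\Omega'\triangle B}|\rho-\rho(1)|\,dm\lesssim\epsilon M(\Omega).
\end{equation}

Combining \eqref{Md}, \eqref{key}, \eqref{fill} and \eqref{tan}, we arrive at $M(\Omega)\le\kappa^C\epsilon M(\Omega)$. The constant $C$ is absolute and, in particular, independent of $p$. With $y=p/L\ge C_0$,
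$$
\epsilon\le p^2\theta^{p/4}=L^2y^2\kappa^{-y/4}\le y^2\kappa^{4-y/4}.
$$
Since $\kappa\ge3$, we have $\kappa^C\epsilon<1$ once $C_0$ is a sufficiently large absolute constant. Hence $M(\Omega)=0$, and $\Omega=B$.
\end{proof}

\end{document}
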